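\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of absolute continuity for Schr\"odinger operators
  that are periodic in some directions and decay in others}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Formulation of the result}

Filonov and Klopp \cite{FK,FKe} proved that a Schr\"odinger operator has
purely absolutely continuous spectrum if its coefficients are periodic in
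some variables and approach constants faster than any exponential in the
others. Similar results are known for the Maxwell operator \cite{FKM}, for
leaky wires \cite{EF} and, in the plane, for a periodic background
\cite{F}. This note gives a shorter proof of the theorem of \cite{FK}.
The proof needs only one exponential rate of decay, however small.

Let $m,d\ge1$, and write the points of $\R^{m+d}$ as $(x,y)$ with
$x\in\R^m$, $y\in\R^d$.

\begin{theorem}\label{main}
  Let $g$ and $V$ be real functions on $\R^{m+d}$ such that
  \begin{enumerate}
  \item $g$ and $V$ are $2\pi\Z^d$-periodic in $y$;
  \item for some $g_0>0$ and some $a>0$, the functions
    $e^{2a|x|}(g-g_0)$, $e^{2a|x|}\Delta g$ and $e^{2a|x|}V$ belong to
    $L_\infty(\R^{m+d})$;
  \item $g\ge c_0$ for some $c_0>0$.
  \end{enumerate}
  Then the self-adjoint operator $Hu=-\dv(g\nabla u)+Vu$ in
  $L_2(\R^{m+d})$ has purely absolutely continuous spectrum.
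\end{theorem}

\begin{remark}
  In \cite{FK}, condition 2 is assumed for every $a>0$. Thus
  Theorem~\ref{main} contains the main theorem of that paper.
\end{remark}

\begin{remark}
  Dividing $H$ by $g_0$, we take $g_0=1$ in what follows.
\end{remark}

Here is the reason why the proof can be shortened. The Floquet
transformation decomposes $H$ into operators $H(k)$ on a cylinder. In
\cite{FK}, the singular spectrum of $H(k)$ is located by continuing its
resolvent in the energy $\la$ through the continuous spectrum. To apply
Thomas's argument \cite{Th}, the continued free resolvent must then be
followed as $\im k_1\to\infty$. On the way, some Fourier modes travel to
infinity on the non-physical sheet. This is what requires the contours in
$\C^m$, the uniform estimates of the symbol on them, the weights depending
on the energy, and the super-exponential decay.

We keep $\la$ real and let $\tau=\im k_1>0$ play the part of the
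absorption. The free resolvent is then an ordinary bounded operator in
$L_2$, and Thomas's estimate is immediate. Its limit as $\tau\downarrow0$
is not the physical one, since some modes are outgoing and the others
incoming. The main observation (Theorem~\ref{proj}) is that this limit
controls the spectral measure all the same. Indeed, a vector with energy
within $\tau$ of $\la$ solves the equation with quasi-momentum $k_1+i\tau$
up to an error $O(\tau)$, while the free resolvent with a weight on one
side is $O(\tau^{-1/2})$. So no estimate at infinity on the non-physical
sheet is needed, and the resolvent of $H(k)$ does not appear at all.

Several ingredients are borrowed. Complex quasi-momenta come from
\cite{Th}. The substitution that removes $g$ (see \cite{BSu}) and the
reduction to an analytic Fredholm family are as in \cite{FK}, and the
implicit function argument in section~\ref{sec:inv} is that of \cite{FKe}.
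Lemma~\ref{cont} is classical. Bounds of the form \eqref{half} and
\eqref{smooth} are familiar from Kato's theory of smooth operators
\cite{Ka}. Hoang and Radosz \cite{HR} excluded eigenvalues of planar
waveguides using a Fredholm equation which is likewise not the outgoing
one. According to \cite[\S1.2]{BDMY}, Filonov has excluded eigenvalues for
potentials of order $|x|^{-\rho}$, $\rho>1$. We have not seen that work,
and claim no priority for the use of the limit $\tau\downarrow0$ in the
study of eigenvalues. For potentials with compact support in $x$, absolute
continuity has also been obtained from Thomas's argument combined with
transfer matrices (on $\Z^2$, \cite{BDMY}) or with Dirichlet-to-Neumann
maps \cite{BDKMY}.

Section~\ref{sec:red} contains the standard reductions, and
section~\ref{sec:free} treats the free resolvent. In
section~\ref{sec:inv} we define regular points and show that the other
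points are rare. In section~\ref{sec:proj} we estimate the spectral
projections at a regular point. Theorem~\ref{main} follows in
section~\ref{sec:end}. Only textbook results are used without proof.

Throughout, $\Omega=\R^m\times(\R/2\pi\Z)^d$ and $w(x)=e^{-a|x|}$. We write
$E_B$ for the spectral measure of a self-adjoint operator $B$, and $\mes$
for Lebesgue measure. Limits and analyticity of operator-valued functions
refer to the operator norm.

\section{Reduction to the cylinder}\label{sec:red}

Recall the interior estimate
$|\nabla f(p)|\le C\sup_{|p'-p|<1}(|f(p')|+|\Delta f(p')|)$ for smooth $f$
\cite[Theorem 3.9]{GT}. Applied to mollifications of $g-1$, it gives
$|\nabla g|\le Cw^2$. In particular, $g$ is Lipschitz and the domain of $H$
is the Sobolev space $H^2(\R^{m+d})$.

For $k\in\R^d$, put $\nabla_k=\nabla+i(0,k)$ and consider in $L_2(\Omega)$
the self-adjoint operators
\[
  H(k)=\nabla_k^*\,g\,\nabla_k+V,\qquad
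  A(k)=-\Delta_x+\sum_{j=1}^d(-i\partial_{y_j}+k_j)^2,
\]
with domain $H^2(\Omega)$. The second formula defines $A(k)$ for complex
$k$ as well. The Floquet transformation
\[
  (Uf)(k,x,y)=\sum_{l\in\Z^d}e^{-ik\cdot(y+2\pi l)}f(x,y+2\pi l)
\]
is unitary and takes $H$ to $\int^\oplus_{(0,1)^d}H(k)\,dk$. Hence
\cite[Theorem XIII.85]{RS}, for every Borel set $\Lambda\subset\R$,
\begin{equation}\label{floquet}
  \|E_H(\Lambda)f\|^2=\int_{(0,1)^d}\|E_{H(k)}(\Lambda)(Uf)(k)\|^2\,dk .
\end{equation}

\begin{lemma}\label{liou}
  Let $\ga=\sqrt g$. There is a function $q_\la\in L_\infty(\Omega)$,
  affine in $\la\in\C$, such that for $k\in\R^d$ and $u\in H^2(\Omega)$ one
  has $\ga u\in H^2(\Omega)$ and
  \[
    (A(k)-\la+w^2q_\la)\,\ga u=\ga^{-1}(H(k)-\la)u .
  \]
\end{lemma}

\begin{proof}
  Both $\nabla\ga=\nabla g/(2\ga)$ and
  $\Delta\ga=\Delta g/(2\ga)-|\nabla g|^2/(4\ga^3)$ are $O(w^2)$. So
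  \[
    q_\la=w^{-2}\left(\frac{\Delta\ga}{\ga}+\frac{V+\la(g-1)}{g}\right)
  \]
  is bounded. By the Leibniz rule,
  $\Delta(\ga u)=\ga^{-1}\dv(g\nabla u)+(\Delta\ga)u$. The right-hand side
  is in $L_2(\Omega)$, so $\ga u\in H^2(\Omega)$. The same local formula,
  with $e^{ik\cdot y}u$ in place of $u$, gives the required identity.
\end{proof}

Write $k=(k_1,k')$, and similarly $n=(n_1,n')$ for $n\in\Z^d$. Until the
last step of the proof, $k'\in(0,1)^{d-1}$ is fixed (it is absent if
$d=1$), and we write $H(k_1)$ and $A(k_1)$ for $H(k)$ and $A(k)$.

\section{The free resolvent for complex quasi-momenta}\label{sec:free}

For $z\in\C\setminus[0,\infty)$, consider in $L_2(\R^m)$ the operator
\[
  r(z)=w(-\Delta_x-z)^{-1}w .
\]
It is analytic in $z$, and $\|r(z)\|\le1/\dist(z,[0,\infty))$. It is
compact, because $w(x)$ and $(|\xi|^2-z)^{-1}$ are bounded and vanish at
infinity.

\begin{lemma}\label{cont}
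  Every $\mu\in\R\setminus\{0\}$ is the centre of a disc on which there are
  analytic operator-valued functions $r^+$ and $r^-$ such that
  $r^\pm(z)=r(z)$ for $\pm\im z>0$.
\end{lemma}

\begin{proof}
  For $\mu<0$, take $r^\pm=r$. For $\mu>0$, choose a disc $D$ centred at
  $\mu$ such that $\re\sigma>\mu/2$ and $|\im\sqrt\sigma|<a/2$ for $\sigma$
  near $\overline D$. Let $J=D\cap\R$. The contribution to $r(z)$ of the
  frequencies $\xi$ with $|\xi|^2\notin J$ is analytic in $D$. In polar
  coordinates, the remaining part is
  $\int_J(\sigma-z)^{-1}S(\sigma)\,d\sigma$, where $S(\sigma)$ has the
  kernel
  \[
    \frac{\sigma^{m/2-1}}{2(2\pi)^m}\,w(x)w(x')
    \int_{|\omega|=1}e^{i\sqrt\sigma\,\omega\cdot(x-x')}\,d\omega .
  \]
  Near $\overline D$, this kernel is analytic in $\sigma$ and bounded by
  $Ce^{-a(|x|+|x'|)/2}$. So $S$ is analytic there, even in the
  Hilbert--Schmidt norm. By Cauchy's theorem, we obtain $r^+$ on replacing
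  $J$ by the lower half of $\partial D$, and $r^-$ on replacing it by the
  upper half.
\end{proof}

Expansion in Fourier series in $y$ gives
\[
  A(t)-\la=\bigoplus_{n\in\Z^d}(-\Delta_x-z_n),\qquad
  z_n=z_n(t,\la)=\la-(t+n_1)^2-|k'+n'|^2 .
\]
Let $\la$ be real, and let $t$ lie in the half-strip
$\Pi=\{s+i\tau:\ 0<s<1,\ \tau>0\}$. Then
\begin{equation}\label{im}
  \im z_n=-2(s+n_1)\tau,\qquad |\im z_n|\ge\delta\tau,\quad
  \text{where }\delta=2\min(s,1-s).
\end{equation}
Therefore $A(t)-\la$ has a bounded inverse $R(t,\la)$. We set
\[
  T(t,\la)=wR(t,\la)w=\bigoplus_{n\in\Z^d}r(z_n).
\]
Since $w\le1$, \eqref{im} gives Thomas's estimate
\begin{equation}\label{thomas}
  \|T(t,\la)\|\le(\delta\tau)^{-1}.
\end{equation}
Moreover, by the resolvent identity,
\[
  \|w(-\Delta_x-z)^{-1}\|^2=\frac{\|r(z)-r(z)^*\|}{2|\im z|}
  \le\frac{\|r(z)\|}{|\im z|}.
\]
Putting $z=z_n$ and taking the supremum over $n$, we find
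\begin{equation}\label{half}
  \|wR(t,\la)\|^2\le(\delta\tau)^{-1}\|T(t,\la)\| .
\end{equation}

A point $(s,\la)\in(0,1)\times\R$ is called a \emph{threshold} if
$z_n(s,\la)=0$ for some $n$.

\begin{lemma}\label{T}
  \begin{enumerate}
  \item For real $\la$, the function $T(\cdot,\la)$ is analytic in $\Pi$
    and its values are compact.
  \item If $(s_0,\la_0)\in(0,1)\times\R$ is not a threshold, then on some
    bidisc in $\C^2$ centred at $(s_0,\la_0)$ there is an analytic function
    $\widetilde T$ that equals $T$ wherever $t\in\Pi$ and $\la\in\R$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  As $|n|\to\infty$, we have $\re z_n\to-\infty$, and so $\|r(z_n)\|\to0$,
  uniformly on any bounded open subset of $\C^2$. On such a set,
  $\bigoplus_{|n|>N}r(z_n)$ is therefore analytic and compact for large
  $N$. Only finitely many blocks remain, and the first assertion follows
  from \eqref{im}.

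  For the second, note that by \eqref{im} the sign of $\im z_n$ on
  $\Pi\times\R$ depends only on $n_1$. For each $|n|\le N$, apply
  Lemma~\ref{cont} with $\mu=z_n(s_0,\la_0)$, and replace $r(z_n)$ by
  $r^+(z_n)$ if $n_1<0$ and by $r^-(z_n)$ if $n_1\ge0$.
\end{proof}

\section{Invertibility of the operators $I+Tq_\la$}\label{sec:inv}

We call a point $(s,\la)\in(0,1)\times\R$ \emph{regular} if the limit
\[
  T(s+i0,\la)=\lim_{\tau\downarrow0}T(s+i\tau,\la)
\]
exists and $I+T(s+i0,\la)q_\la$ is invertible in $L_2(\Omega)$.

We shall use the analytic Fredholm theorem \cite[Theorem VI.14]{RS}: if $K$
is an analytic function with compact values on a connected open subset of
$\C$, and $I+K$ is invertible at one point, then $I+K$ is invertible outside
a discrete set.

\begin{theorem}\label{rare}
  Let $\Lambda\subset\R$ and $\mes\Lambda=0$. Then, for almost every
  $s\in(0,1)$, all the points $(s,\la)$ with $\la\in\Lambda$ are regular.
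\end{theorem}

\begin{proof}
  By a \emph{graph} we mean a set $\{(\theta(\la),\la)\}$, where $\theta$
  is a real $C^1$ function on an open interval. Such a function maps null
  sets to null sets. So it suffices to cover the non-regular points by
  countably many graphs. The thresholds lie on the graphs
  \[
    s=-n_1\pm\sqrt{\la-|k'+n'|^2},\qquad\la>|k'+n'|^2 .
  \]
  By the Lindel\"of property, it remains to find such a cover near a point
  $(s_0,\la_0)$ that is not a threshold.

  Let $K=\widetilde Tq_\la$, with $\widetilde T$ from Lemma~\ref{T}. The
  operator $K(s_0,\la_0)$ is compact, as a limit of compact operators.
  Hence there is a finite rank operator $F$ such that $\|K-F\|<1$ on a
  small bidisc $\cO_1\times\cO_2$ centred at $(s_0,\la_0)$, with
  $\cO_1\cap\R\subset(0,1)$. Put $G=(I+K-F)^{-1}$, so that
  $I+K=(I+FG)G^{-1}$. Then $I+K$ is invertible exactly where the analytic
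  function
  \[
    h(t,\la)=\det\bigl((I+FG(t,\la))|_{\ran F}\bigr)
  \]
  does not vanish. Thus the non-regular points in the bidisc are the real
  zeros of $h$.

  Let $\la\in\cO_2$ be real. By \eqref{thomas}, $I+T(t,\la)q_\la$ is
  invertible for $t=\frac12+i\tau$ with $\tau$ large. By the analytic
  Fredholm theorem in $\Pi$, it is invertible at some $t\in\Pi\cap\cO_1$.
  So $h(\cdot,\la)\not\equiv0$, and its zeros have finite order.
  Consequently, every real zero of $h$ belongs to one of the sets
  \[
    Z_j=\{(s,\la)\in(\cO_1\times\cO_2)\cap\R^2:\
    \partial_t^jh=0,\ \partial_t^{j+1}h\ne0\},\qquad j\ge0 .
  \]
  Near a point of $Z_j$, the implicit function theorem turns the equation
  $\partial_t^jh=0$ into $t=\theta(\la)$ with $\theta$ analytic. So $Z_j$
  lies locally on the graph $s=\re\theta(\la)$, and countably many graphs
  cover it.
\end{proof}

\section{The spectral projections of the operator $H(k)$}\label{sec:proj}

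\begin{theorem}\label{proj}
  Let $(s,\la)$ be regular. Then there is a constant $C$ such that, for all
  sufficiently small $\tau>0$,
  \begin{equation}\label{smooth}
    \bigl\|w\,E_{H(s)}\bigl((\la-\tau,\la+\tau)\bigr)\bigr\|^2\le C\tau .
  \end{equation}
\end{theorem}

\begin{proof}
  Let $\tau\le1$, and let $u$ be a unit vector in the range of the
  projection in \eqref{smooth}. The constants below do not depend on $\tau$
  or $u$. We have $u\in H^2(\Omega)$ and
  \[
    \|(H(s)-\la)u\|\le\tau,\qquad
    c_0\|\nabla_ku\|^2\le|\la|+1+\|V\|_\infty,
  \]
  where $k=(s,k')$. So $v=\ga u$ satisfies $\|v\|_{H^1}\le C$. Put
  $t=s+i\tau$ and
  \[
    \psi=(A(t)-\la+w^2q_\la)v .
  \]
  By Lemma~\ref{liou},
  \[
    \psi=\ga^{-1}(H(s)-\la)u+2i\tau(-i\partial_{y_1}+s)v-\tau^2v ,
  \]
  whence $\|\psi\|\le C\tau$. Applying $wR(t,\la)$ to the definition of
  $\psi$, we get
  \[
    (I+T(t,\la)q_\la)\,wv=wR(t,\la)\psi .
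  \]
  Since $(s,\la)$ is regular, the operators $T(t,\la)$ and
  $(I+T(t,\la)q_\la)^{-1}$ are uniformly bounded for small $\tau$. By
  \eqref{half},
  \[
    \sqrt{c_0}\,\|wu\|\le\|wv\|\le C\tau^{-1/2}\|\psi\|\le C\tau^{1/2}.
    \qedhere
  \]
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:end}

We need one fact from measure theory \cite[Theorem 7.15]{Ru}: if $\nu$ is a
finite positive Borel measure on $\R$, singular with respect to Lebesgue
measure, then $\tau^{-1}\nu((\la-\tau,\la+\tau))\to\infty$ as
$\tau\downarrow0$, for $\nu$-almost every $\la$.

\begin{proof}[Proof of Theorem \ref{main}]
  Let $\Lambda\subset\R$ be a Borel set with $\mes\Lambda=0$, and fix $k'$.
  Let $s$ be such that $(s,\la)$ is regular for all $\la\in\Lambda$. By
  Theorem~\ref{rare}, almost every $s\in(0,1)$ has this property.

  For $f\in L_2(\Omega)$, consider the measure
  $\nu_f=\|E_{H(s)}(\cdot)\,wf\|^2$. Taking adjoints in \eqref{smooth}, we
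  obtain
  \[
    \limsup_{\tau\downarrow0}\tau^{-1}\nu_f\bigl((\la-\tau,\la+\tau)\bigr)
    <\infty\qquad\text{for every }\la\in\Lambda .
  \]
  Hence the singular part of $\nu_f$ vanishes on $\Lambda$. So does the
  absolutely continuous part, as $\mes\Lambda=0$. The vectors $wf$ are
  dense in $L_2(\Omega)$, and therefore $E_{H(s)}(\Lambda)=0$.

  Thus, for every $k'$, we have $E_{H(k)}(\Lambda)=0$ for almost every
  $k_1$. By \eqref{floquet} and Fubini's theorem, $E_H(\Lambda)=0$. Since
  $\Lambda$ was an arbitrary Borel null set, the theorem is proved.
\end{proof}

\end{document}
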